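\documentclass[11pt]{article}
\usepackage[margin=1.1in,a4paper]{geometry}
\usepackage[authoryear]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\one}{\mathbf{1}}

\title{Proof of the Cheon--Hwang conjecture\\ and a rectangular Dittert inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cheon and Hwang proposed an extension of Dittert's conjecture in which the permanent of an $n\times n$ matrix is replaced by the sum of its subpermanents of order $k$. We prove it for all $n$ and $k$, with the case of equality. For $k\ge12$ we prove a stronger inequality, valid for rectangular matrices of every size: the probability that $k$ independent random cells lie in distinct rows or in distinct columns is largest exactly when the cells are uniformly distributed. Dittert's conjecture is the case of a $k\times k$ matrix in both statements. The proofs combine first-order conditions at a maximizer with lower bounds for the multilinear part of a stable polynomial. They need no computer certificates.
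\end{abstract}

\section{Introduction}

Let $K_n$ be the set of nonnegative $n\times n$ matrices with entry sum $n$. Dittert's conjecture \citep[Conjecture~28]{Minc1983} says that the product of the row sums, plus the product of the column sums, minus the permanent, is maximized on $K_n$ only by the constant matrix. It contains the van der Waerden inequality \citep{Egorychev1981,Falikman1981}, and it has two natural extensions. The first is due to \citet{CheonHwang1992}. Write $r$ and $c$ for the vectors of row and column sums, $e_k$ for the $k$th elementary symmetric function, and $\per_k$ for the sum of all $k\times k$ subpermanents. They asked whether
\begin{equation}\label{eq:CH}
 \frac{e_k(r)+e_k(c)}{\binom nk}-\frac{\per_k(A)}{\binom nk^2}\le 2-\frac{k!}{n^k}
 \qquad(A\in K_n,\ 1\le k\le n).
\end{equation}
For doubly stochastic $A$ this is Tverberg's conjecture, proved by \citet{Friedland1982}. The second extension comes from the semi-matching interpretation of \citet{CheonWanless2007}. Draw $k$ cells independently from a probability distribution on an $m\times n$ array. Does the uniform distribution maximize the probability that they lie in distinct rows or in distinct columns? For $m=n$ this amounts to multiplying the subpermanent term of \eqref{eq:CH} by $\binom nk$, and a positive answer implies \eqref{eq:CH}.

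Most earlier work concerns Dittert's case $m=n=k$. The orders two and three were settled by \citet{Sinkhorn1984} and \citet{Hwang1987}, and maximizers were studied by \citet{Hwang1986} and \citet{CheonWanless2012}. Recently \citet{Pang2026} proved the conjecture for $n\ge17$, and \citet{Kafidov2026} for $n=16$. Exact certificates were given for $n=4$ by \citet{Li2026} and for $n=4,5$ by \citet{He2026}. Finally, \citet{Dai2026} presented a proof for every $n$. Special cases of the two extensions, especially with small $k$, may have been obtained elsewhere, but we know of no earlier proof of either in the range treated here.

We prove \eqref{eq:CH} for all $n$ and $k$ (Theorem~\ref{thm:CH}). We also answer the rectangular question for every $k\ge12$ and all $m,n\ge k$ (Theorem~\ref{thm:rect}). The starting point is the stable polynomial method of \citet{Gurvits2008} and \citet{FriedlandGurvits2006}. We add three ingredients: a lower bound whose second-order term is asymptotically exact (Lemma~\ref{lem:sharp}), a counting argument that bounds the line sums of a maximizer (Lemma~\ref{lem:pivot}), and a variance estimate for the case $m=n=k$ (Lemma~\ref{lem:dittert}). The last of these gives a short proof of Dittert's conjecture for $n\ge4$, so our results do not depend on the certificates mentioned above.

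\section{Preliminaries}

Throughout, $2\le k\le\min\{m,n\}$, and $P=(p_{ij})$ is a nonnegative $m\times n$ matrix with entry sum $1$, row sums $r_i$ and column sums $c_j$. Put
\[
 \alpha=k!\,e_k(r),\qquad \beta=k!\,e_k(c),\qquad \mu=k!\per_k(P),\qquad F(P)=\alpha+\beta-\mu .
\]
For $k$ independent cells with law $P$, the numbers $\alpha,\beta,\mu$ are the probabilities of distinct rows, of distinct columns, and of both. Let
\[
 b_{k,n}=\prod_{i=0}^{k-1}\Bigl(1-\frac in\Bigr),\qquad a=b_{k,m},\qquad b=b_{k,n},\qquad t=\frac km,\qquad s=\frac kn .
\]
Maclaurin's inequality gives $\alpha\le a$ and $\beta\le b$, with equality only for constant $r$ and constant $c$, respectively. The constant matrix has $F=a+b-ab$. We write $\|\cdot\|$ for the Euclidean norm and $y^\nu$ for $\prod_jy_j^{\nu_j}$.

A real polynomial is \emph{stable} if it does not vanish when all variables have positive imaginary part. We use the following facts about homogeneous stable polynomials with nonnegative coefficients \citep{COSW2004,Wagner2011}.
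\begin{enumerate}
\item[(S1)] The class contains $e_k$. Together with zero, it is closed under limits, products, differentiation, substitution of nonnegative linear forms for variables, and deletion of all monomials divisible by $y_i^2$ for a given $i$.
\item[(S2)] On the positive orthant, $f\,\partial_i\partial_jf\le\partial_if\,\partial_jf$.
\item[(S3)] A quadratic form in the class has at most one positive eigenvalue.
\item[(S4)] If $f$ has degree $n$ in $n$ variables and $f(y)\ge\lambda y_1\cdots y_n$ for all $y>0$, where $\lambda>0$, then the coefficient of $y_1\cdots y_n$ is at least $\lambda\,n!/n^n$. Equality requires $f$ to be a power of a linear form \citep{Gurvits2008}.
\end{enumerate}
Let $\mathcal H$ consist of the members of this class of degree $k$ in $y_1,\ldots,y_n$. Let $M(f)$ be the sum of the coefficients of the squarefree monomials of $f$. Thus $M(e_k(Py))=\per_k(P)$. If $f\in\mathcal H$, $f(\one)=1$ and $\nu=\nabla f(\one)$, then $\sum_j\nu_j=k$, and AM--GM gives $f(y)\ge y^\nu$.

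The first lemma uses the padding device of \citet{FriedlandGurvits2006}. For $k<n$ and $s\le\omega\le1$, define
\[
 \kappa(\omega)=\frac{1-2s+\omega}{2(1-s)^2}\le\frac1{1-s}.
\]

\begin{lemma}\label{lem:pad}
Let $k<n$ and $s\le\omega\le1$, and let $\nu\in[0,\omega]^n$ have sum $k$. If $f\in\mathcal H$ and $f(y)\ge\lambda y^\nu$ for all $y>0$, where $\lambda>0$, then
\[
 M(f)\ge\lambda b\exp\bigl(-\kappa(\omega)\|\nu-s\one\|^2\bigr).
\]
If $\nu=s\one$, equality requires $f$ to be a multiple of $(y_1+\cdots+y_n)^k$.
\end{lemma}

\begin{proof}
By AM--GM, $(\sum_jy_j)^{n-k}\ge\prod_j\bigl((n-k)y_j/(1-\nu_j)\bigr)^{1-\nu_j}$, where a factor with exponent zero is $1$. The coefficient of $y_1\cdots y_n$ in $f\cdot(\sum_jy_j)^{n-k}$ is $(n-k)!\,M(f)$. With $x_j=(\nu_j-s)/(1-s)$, (S4) therefore gives
\[
 \log\frac{M(f)}{\lambda b}\ge-(1-s)\sum_j\bigl((1-x_j)\log(1-x_j)+x_j\bigr).
\]
For $x\le1$ we have $(1-x)\log(1-x)+x\le\frac12x^2(1+\max\{x,0\})$. This proves the bound. The last assertion follows from the equality case of (S4).
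\end{proof}

\begin{lemma}\label{lem:matrix}
Let $k<n$.
\begin{enumerate}
\item[(i)] If $r$ and $c$ are constant and $\mu\le ab$, then $P$ is constant.
\item[(ii)] If $m=n$ and all $kr_i$ and $kc_j$ lie in $(0,\omega]$, where $\omega\le1$, then
\[
 \mu\ge b^2\exp\bigl(-\kappa(\omega)(\|kr-s\one\|^2+\|kc-s\one\|^2)\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), equality holds in Lemma~\ref{lem:pad} for $f=e_k(Py)/e_k(r)$. Hence $e_k(Py)=e_k(r)(\sum_jy_j/n)^k$. The entries of $Py$ sum to $\sum_jy_j/n$, so equality holds in Maclaurin's inequality for every $y>0$. All rows of $P$ are therefore equal, and $P$ is constant.

For (ii), let $z>0$. AM--GM gives $(\sum_iz_iy_i)^k\ge y^{kr}\prod_i(z_i/r_i)^{kr_i}$, so Lemma~\ref{lem:pad} yields
\[
 k!\,e_k(z)\ge b\,e^{-\kappa(\omega)\|kr-s\one\|^2}\prod_i(z_i/r_i)^{kr_i}.
\]
For $z=Py$ the last product is at least $y^{kc}$, again by AM--GM. Now apply Lemma~\ref{lem:pad} to $k!\,e_k(Py)$.
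\end{proof}

When $s$ and $\omega$ are small, $\kappa(\omega)$ is close to $1/2$. For large arrays we need the constant $(k-1)/(2k)$. As in Egorychev's proof, we combine first-order conditions with a reversed Cauchy--Schwarz inequality.

\begin{lemma}\label{lem:sharp}
Let $s\le\omega<1/2$. If $f\in\mathcal H$, $f(\one)=1$ and $\nu=\nabla f(\one)\in[0,\omega]^n$, then
\[
 M(f)\ge b\Bigl(1-\frac{k-1}{2k(1-\omega-s)}\|\nu-s\one\|^2\Bigr).
\]
\end{lemma}

\begin{proof}
Fix $\omega'\in(\omega,1/2)$ and $\kappa'>(k-1)/(2k(1-\omega'-s))$. Put
\[
 \psi(x)=\kappa'b(x-s)^2+b\,\frac{\max\{x-\omega,0\}^2}{(\omega'-\omega)^2}.
\]
It suffices to show that $M(f)+\sum_j\psi(\nu_j)\ge b$ on the compact set $\{f\in\mathcal H:f(\one)=1\}$. Suppose that a minimizer $f$ violates this. Then $M=M(f)<b$ and all $\nu_j<\omega'$. By Lemma~\ref{lem:pad}, $M>0$ and $\nu$ is not constant. Number the variables so that $\nu_1$ is largest and $\nu_2$ is smallest. Write $D=\nu_1-\nu_2>0$ and $\psi'(\nu_1)-\psi'(\nu_2)=ED$, so that $E\ge2\kappa'b$.

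Delete the monomials of $f$ that are not squarefree in $y_3,\ldots,y_n$, and set these variables equal to $w$. We obtain a stable polynomial
\[
 Zw^k+(L_1y_1+L_2y_2)w^{k-1}+\bigl(\tfrac12Ay_1^2+qy_1y_2+\tfrac12By_2^2\bigr)w^{k-2}+\cdots,
\]
with $M=Z+L_1+L_2+q$. Differentiating $k-2$ times in $w$ and rescaling $w$, we see from (S3) that
\[
 Q=\begin{pmatrix}A&q&L_1\\ q&B&L_2\\ L_1&L_2&\frac k{k-1}Z\end{pmatrix}
\]
has at most one positive eigenvalue.

Substitute $(1-\theta)y_1+\theta y_2$ for $y_1$ in $f$ and differentiate at $\theta=0^+$. Minimality gives $A-q\ge\nu_1ED>0$. Exchanging the two variables gives $B-q\ge-\nu_2ED$. Thus $d=(1,-1,0)$ satisfies $Q(d,d)\ge ED^2>0$, and hence $Q(d,v)^2\ge Q(d,d)Q(v,v)$ for every $v$. For $v=(1-\theta,0,\theta)$ with $0\le\theta<1$ we have $Q(v,v)>0$, so $Q(d,v)$ keeps the sign of $A-q$. Letting $\theta\to1$ gives
\begin{equation}\label{eq:L}
 L_1\ge L_2,\qquad (L_1-L_2)^2\ge\frac k{k-1}ZED^2 .
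\end{equation}

Next regard the coefficients of $f$ as the law of a random exponent vector $N$, whose mean is $\nu$. Rescale $y_j$, where $j\in\{1,2\}$, and renormalize $f$. Since $\sum_iN_i=k$, stationarity reads
\[
 L_j+q-M\nu_j+\sum_{i\ne j}\bigl(\psi'(\nu_i)-\psi'(\nu_j)\bigr)\Cov(N_i,N_j)=0 .
\]
These covariances are nonpositive by (S2). Hence $L_1+q\le M\nu_1$ and $L_2+q\ge M\nu_2$. It follows that $x=(L_1-L_2)/M$ lies in $[0,D]$ and that $Z\ge M(1-2\nu_1+x)$. The function $x^2/(1-2\nu_1+x)$ increases for $x\ge0$, so \eqref{eq:L} gives
\[
 \frac{kE}{(k-1)M}\le\frac1{1-2\nu_1+D}=\frac1{1-\nu_1-\nu_2}\le\frac1{1-\omega'-s}.
\]
This contradicts $E\ge2\kappa'b$ and $M<b$.
\end{proof}

The next two lemmas concern symmetric functions. For a probability vector $x\in\mathbb R^n$, let $E_{jl}(x)$ be $e_{k-2}$ of the coordinates other than $j$ and $l$. Let $x(\theta)=(1-\theta)\one/n+\theta x$. Since $\partial_le_k-\partial_je_k=(x_j-x_l)E_{jl}$,
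\begin{equation}\label{eq:path}
 -\frac{d}{d\theta}e_k(x(\theta))=\frac\theta n\sum_{j<l}(x_j-x_l)^2E_{jl}(x(\theta)).
\end{equation}

\begin{lemma}\label{lem:columns}
Let $k\ge3$, $\beta>0$, $\varepsilon=kc-s\one$ and $\eta=\max_j\varepsilon_j$. Then
\[
 \log\frac b\beta\ge\frac{(k-1)n}{2k(n-1)}\Bigl(1-\frac{2\eta}3\Bigr)\|\varepsilon\|^2 .
\]
\end{lemma}

\begin{proof}
Let $x=c(\theta)$ with $0\le\theta<1$, and let a prime denote omission of the coordinates $j$ and $l$. Then
\[
 \frac{e_k(x)}{E_{jl}(x)}=x_jx_l+(x_j+x_l)\frac{e'_{k-1}}{e'_{k-2}}+\frac{e'_k}{e'_{k-2}} .
\]
By AM--GM and Newton's inequalities, this does not decrease when we average $x_j,x_l$ and separately average the other coordinates. For the averaged vector, $e_k$ is at most $e_k(\one/n)$. Therefore
\[
 \frac{E_{jl}(x)}{e_k(x)}\ge\frac{k(k-1)n}{n-1}\Bigl(1-\frac{n\theta(\varepsilon_j+\varepsilon_l)}{k(n-2)}\Bigr)^{k-2}
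 \ge\frac{k(k-1)n}{n-1}\bigl(1-\rho\theta(\varepsilon_j+\varepsilon_l)\bigr),
\]
where $\rho=(k-2)n/(k(n-2))\le1$. We have
\[
 \sum_{j<l}(\varepsilon_j-\varepsilon_l)^2=n\|\varepsilon\|^2,\qquad
 \sum_{j<l}(\varepsilon_j-\varepsilon_l)^2(\varepsilon_j+\varepsilon_l)=n\sum_j\varepsilon_j^3\le n\eta\|\varepsilon\|^2 .
\]
Divide \eqref{eq:path} by $e_k(c(\theta))$ and integrate over $[0,1]$.
\end{proof}

\begin{lemma}\label{lem:rows}
Let $k\ge3$, $\alpha>0$ and $z_i=\partial_ie_k(r)/e_k(r)$. Then
\[
 \alpha\sum_ir_i(z_i-k)^2\le2e^{t/3}\min\{k,\,mk^2r_{\max}^2\}\,(a-\alpha).
\]
\end{lemma}

\begin{proof}
Write $E_{ih}=E_{ih}(r)$, $T=\sum_{i<h}E_{ih}(r_i-r_h)^2$ and $V=\sum_ir_i(z_i-k)^2$. We have $\sum_ir_iz_i=k$. The $z_i$ are ordered oppositely to the $r_i$, while the $r_iz_i$ are ordered like the $r_i$. In particular, $r_iz_i\le kr_{\max}$. Chebyshev's sum inequality gives
\[
 V=\sum_ir_iz_i^2-k^2\le\frac km\sum_iz_i-k^2=\frac km\,\frac T{e_k(r)} .
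\]
By (S2), $r_ir_hE_{ih}/e_k(r)\le r_iz_i\,r_hz_h\le k^2r_{\max}^2$. Hence also
\[
 V=\sum_{i<h}r_ir_h(z_i-z_h)^2\le k^2r_{\max}^2\frac T{e_k(r)} .
\]
It remains to prove that $T\le2me^{t/3}(e_k(\one/m)-e_k(r))$.

We first show that
\begin{equation}\label{eq:mean}
 \sum_{i<h}E_{ih}(r_i-r_h)^2(r_i+r_h-1/m)\ge0 .
\end{equation}
The left side is $me_k(r)\sum_i(\bar z-z_i)r_i(r_i-1/m)$, where $\bar z$ is the mean of the $z_i$. The piecewise linear function $z(\cdot)$ through the points $(r_i,z_i)$ is nonincreasing. It is convex, because its slopes are $-E_{ih}/e_k(r)$ and $E_{ih}\ge E_{hl}$ when $r_i\le r_l$. Thus $z^*=z(1/m)\le\bar z$. Every term $(z^*-z_i)r_i(r_i-1/m)$ is nonnegative, and so is $(\bar z-z^*)\sum_ir_i(r_i-1/m)$. This proves \eqref{eq:mean}.

Let $\tau=(k-2)/(m-2)\le t$. Maclaurin's inequality gives $E_{ih}\le E_{ih}(\one/m)\,e^{\tau(2-mr_i-mr_h)}$. By log-concavity of $e_{k-2}$,
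\[
 E_{ih}(r(\theta))\ge E_{ih}\exp\bigl(-(1-\theta)\tau(2-mr_i-mr_h)\bigr).
\]
Now \eqref{eq:path}, \eqref{eq:mean} and Jensen's inequality give
\[
 e_k(\one/m)-e_k(r)\ge\frac Tm\int_0^1\theta e^{-(1-\theta)\tau}\,d\theta\ge\frac T{2m}e^{-t/3}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:pivot}
Let $k\ge6$ and $\delta=(k-3)/(k-5)$. If $P$ maximizes $F$, then $\alpha,\beta>0$, all $r_i\le\delta/m$, and all $c_j\le\delta/n$.
\end{lemma}

\begin{proof}
By symmetry it is enough to treat the rows. Since $F(P)>b\ge\beta$, we have $\alpha>0$. Let $r_1$ be the largest row sum, and fix $l$ with $p_{1l}>0$. A \emph{selection} on a set $S$ of rows consists of one cell from each row of $S$, and its weight is the product of the entries. Call it \emph{crowded} if two of its cells share a column or one of them lies in column $l$. Let $W(S)$ be the total weight of the crowded selections on $S$. For $i\ne1$ put
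\[
 Y=\sum_{\substack{|S|=k-1\\1\notin S}}W(S),\qquad
 Y_i=\sum_{\substack{|S|=k-1\\1\notin S,\ i\in S}}W(S),\qquad
 X_i=\sum_{\substack{|S|=k-2\\1,i\notin S}}W(S).
\]
The derivative of $\alpha-\mu$ with respect to $p_{il}$ is $k!\sum_{|S|=k-1,\,i\notin S}W(S)$. Moving mass from $(1,l)$ to $(i,l)$ preserves $\beta$ and cannot increase $F$. After cancelling common terms, we get
\[
 Y_i\ge\sum_{\substack{|S|=k-1\\1\in S,\ i\notin S}}W(S)\ge r_1X_i .
\]
The middle sum is positive for some $i$, because $p_{1l}>0$ and at least $k$ rows are nonzero. Hence $Y>0$.

Call a row of a crowded selection \emph{essential} if deleting it leaves a selection that is not crowded. At most two rows are essential. Among the selections counted by $Y_i$, those in which $i$ is inessential have weight $r_iX_i$. Therefore
\[
 2Y\ge\sum_{i\ne1}(Y_i-r_iX_i)\ge\sum_{i\ne1}Y_i(1-r_i/r_1).
\]
Each selection counted by $Y-Y_i$ has at least $k-3$ inessential rows. Deleting one gives a selection counted by $X_i$, and the deleted row is one of the $m-k$ remaining rows other than $1$ and $i$. Thus
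\[
 (k-3)(Y-Y_i)\le(m-k)r_1X_i\le(m-k)Y_i,
\]
so $Y_i\ge(k-3)Y/(m-3)$. The two estimates give $m-1/r_1\le2(m-3)/(k-3)$, whence $r_1\le\delta/m$.
\end{proof}

\section{Main results}

We begin with $m=n=k$. The multiplier conditions below go back to \citet{Hwang1986}. The equations \eqref{eq:singular}, and their use together with level sets to obtain a spectral contradiction, appear in \citet{Dai2026}. The new step is \eqref{eq:variance}, which extracts the required spectral gap from the multiplier inequalities themselves.

\begin{lemma}\label{lem:dittert}
For $n\ge4$, the constant matrix is the only maximizer on $K_n$ of $\phi(A)=\prod_ir_i+\prod_jc_j-\per A$.
\end{lemma}

\begin{proof}
In this proof $r$ and $c$ are the line sums of a maximizer $A=(a_{ij})\in K_n$. Write $R=\prod_ir_i$, $C=\prod_jc_j$, $p=\per A$, $\phi=R+C-p$ and $\gamma=n!/n^n\le3/32$. We may assume $R\le C\le1$. From $\phi\ge2-\gamma$ we get
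\begin{equation}\label{eq:value}
 R-p\ge1-\gamma,\qquad p\le\gamma-2(1-C).
\end{equation}
Put $f_i=1/r_i-1$ and $g_j=1/c_j-1$. By homogeneity the Lagrange multiplier is $\phi$, so the permanental minors satisfy
\begin{equation}\label{eq:KKT}
 \per A(i|j)\ge p+Rf_i+Cg_j,\quad\text{with equality if }a_{ij}>0 .
\end{equation}
Multiplying by $a_{ij}$ and summing along a row or a column gives
\begin{equation}\label{eq:singular}
 C\sum_ja_{ij}g_j=-(R-p)r_if_i,\qquad R\sum_ia_{ij}f_i=-(C-p)c_jg_j .
\end{equation}
If $c=\one$, then $r=\one$, and the equality case of the van der Waerden inequality finishes the proof. Suppose instead that $c_1\ge\cdots\ge c_n$ are not all equal.

Let each row $i$ independently choose column $j$ with probability $a_{ij}/r_i$. Write $\Var_i$ for variance under the choice of row $i$, and $N_j$ for the number of rows choosing $j$. With $G=\sum_jc_jg_j^2$, the equations \eqref{eq:singular} give
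\begin{equation}\label{eq:energy}
 \mathbb EN_j-1=\frac\phi R(c_j-1),\qquad
 \sum_ir_i\Var_i(g)=G-\frac{(R-p)(C-p)}{RC}G=\frac{p\phi}{RC}G .
\end{equation}
For $j\ne l$, the probability that $N_j=2$, $N_l=0$ and all other counts are $1$ equals
\[
 \frac1{2R}\sum_ia_{ij}\per A(i|l)\ge\frac{p+C(c_j/c_l-1)}{2R},
\]
where we used \eqref{eq:KKT} and \eqref{eq:singular}. For $1\le h<n$ put
\[
 \varepsilon_h=\sum_{j\le h}c_j-h>0,\qquad X_h=\sum_{j\le h}N_j-h,\qquad \tau_h=\mathbb EX_h=\phi\varepsilon_h/R .
\]
Since $\sum_{l>h}1/c_l\ge(n-h)^2/(n-h-\varepsilon_h)$, we have $\sum_{j\le h<l}(c_j/c_l-1)\ge n\varepsilon_h$. Also $nC/2\ge\phi$, because $n\ge4$. Hence $\Pr(X_h=1)\ge h(n-h)p/(2R)+\tau_h$. As $X_h$ is an integer, $\mathbb E(X_h^2+X_h)\ge2\Pr(X_h=1)$. Therefore
\begin{equation}\label{eq:variance}
 R\Var X_h\ge h(n-h)p+\phi\varepsilon_h(1-\tau_h).
\end{equation}

Let $d_h=g_{h+1}-g_h\ge0$. Indicators of nested sets have nonnegative covariance, so $\sum_ir_i\Var_i(g)\ge r_{\min}\sum_hd_h^2\Var X_h$. On the other hand, $\sum_jc_jg_j=0$ and Cauchy--Schwarz give
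\[
 G\le\frac{c_1}n\sum_{j<l}(g_l-g_j)^2\le\frac{c_1}n\sum_{j<l}(l-j)\sum_{j\le h<l}d_h^2=\frac{c_1}2\sum_hh(n-h)d_h^2 .
\]
Comparing with \eqref{eq:energy} and \eqref{eq:variance}, we find an $h$ such that
\[
 \phi\varepsilon_h(1-\tau_h)\le h(n-h)p\Bigl(\frac{c_1}{r_{\min}}\frac\phi{2C}-1\Bigr).
\]
Here $\phi/(2C)\le1-p/2$. By \eqref{eq:singular}, $f_i\le-Cg_1/(R-p)$, so $c_1/r_{\min}\le1+\phi\varepsilon_1/(1-\gamma)$. Concavity of the partial sums gives $\varepsilon_1\le(n-1)\varepsilon_h/(n-h)$. Finally, $\phi/R\le1+1/(1-\gamma)<2.11$. Writing $\varepsilon=\varepsilon_h$, we conclude that
\begin{equation}\label{eq:final}
 1-2.11\varepsilon\le\frac{(n-1)h}{1-\gamma}\,p\Bigl(1-\frac p2\Bigr).
\end{equation}

AM--GM and Pinsker's inequality give $C\le\exp(-2\varepsilon^2/n)$, as in the proof of \citet[Lemma~3]{Pang2026}. We have $C\ge61/64$, $1-C\ge C\log(1/C)$ and $n\gamma\le3/8$. Hence \eqref{eq:value} yields $p\le\gamma(1-10\varepsilon^2)$. Unless $(n,h)=(4,3)$, we have $(n-1)h\gamma/(1-\gamma)<0.64$; note that $(n-1)^2\gamma$ decreases for $n\ge5$. Then \eqref{eq:final} implies $0.36-2.11\varepsilon+6.4\varepsilon^2\le0$.

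If $(n,h)=(4,3)$, then $C\le(1-\varepsilon)(1+\varepsilon/3)^3\le1-\frac23\varepsilon^2$, so $p\le\gamma-\frac43\varepsilon^2$. By concavity, $p(1-p/2)\le\gamma(1-\gamma/2)-\frac43(1-\gamma)\varepsilon^2$. Now \eqref{eq:final} implies $0.11-2.11\varepsilon+12\varepsilon^2\le0$. Both quadratics have negative discriminant, which is a contradiction.
\end{proof}

\begin{theorem}\label{thm:CH}
Inequality \eqref{eq:CH} holds for all $1\le k\le n$ and all $A\in K_n$. For $k\ge2$, equality holds if and only if every entry of $A$ is $1/n$.
\end{theorem}

\begin{proof}
For $k=1$ the inequality is an identity. Otherwise put $P=A/n$ and $w=1/\binom nk$. The left side of \eqref{eq:CH} is $(\alpha+\beta-w\mu)/b$. If $k=2$, then $F(P)=1-\sum p_{ij}^2$, and the claim follows from $\alpha+\beta-w\mu=(1-w)(\alpha+\beta)+wF(P)$. The case $k=n=3$ is the theorem of \citet{Hwang1987}, and the cases $k=n\ge4$ are Lemma~\ref{lem:dittert}.

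Let $3\le k<n$, and let $P$ maximize $\alpha+\beta-w\mu$. Put $g=wb=k!/n^k\le3/32$. Comparison with the constant matrix gives
\begin{equation}\label{eq:deficit}
 (1-\alpha/b)+(1-\beta/b)\le g(1-\mu/b^2)\le g .
\end{equation}
Move a fraction $\theta$ of a row $x$ with largest sum $r_i$ to a row $x'$ with smallest sum $r_h$. This preserves $\beta$. The derivative of $\alpha$ at $\theta=0$ is $k!\,E_{ih}r_i(r_i-r_h)$, where $E_{ih}=E_{ih}(r)>0$. The derivative of $\mu$ is $k!\sum_{j\ne l}x_j(x_l-x'_l)q_{jl}$, where $q_{jl}$ is $\per_{k-2}$ of $P$ with rows $i,h$ and columns $j,l$ deleted. Since $0\le q_{jl}\le E_{ih}$, maximality gives $r_i-r_h\le wr_i\le r_i/n$. Consequently
\[
 0<r_{\min}\le r_{\max}\le\frac n{n^2-n+1}<\frac1n+\frac1{n^2},
\]
and the same holds for the columns.

We may therefore apply Lemma~\ref{lem:matrix}(ii) with $\omega=s+k/n^2<1$, and Lemma~\ref{lem:columns} to both $r$ and $c$ with $\eta\le3/16$. Put $\Delta=\|kr-s\one\|^2+\|kc-s\one\|^2$. Using $1-x\ge x\log(1/x)$ for $x=\alpha/b$ and $x=\beta/b$, both at least $29/32$, we obtain from \eqref{eq:deficit}
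\[
 \frac{29}{32}\cdot\frac78\cdot\frac{(k-1)n}{2k(n-1)}\,\Delta\le g\,\kappa(\omega)\,\Delta .
\]
For $(k,n)=(3,4)$ the coefficient on the left exceeds $0.35$, and the one on the right is $21/64<0.33$. In all other cases the coefficient on the left exceeds $1/4$, whereas
\[
 g\,\kappa(\omega)\le\frac{k!}{n^{k-1}(n-k)}\le\frac{24}{125}.
\]
Thus $\Delta=0$. Now \eqref{eq:deficit} gives $\mu\le b^2$, and $P$ is constant by Lemma~\ref{lem:matrix}(i).
\end{proof}

The rectangular theorem requires some estimates for $b$.

\begin{lemma}\label{lem:numbers}
Let $12\le k<n$.
\begin{enumerate}
\item[(i)] If $n\le2k$, then $b<0.0355$ and $b<0.142(1-s)^2$. Also $b_{k,3k}<0.127$.
\item[(ii)] We have $b\le e^{-5.5s}$ and $1/b-1\ge\max\{5.5se^{2.75s},\,4se^{4s}\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number $b_{k,n}$ increases with $n$. For fixed $q$, the number $b_{k,qk}$ decreases with $k$, because $(i+1)/(k+1)\ge i/k$. Direct multiplication gives $b_{12,24}<0.0355$ and $b_{12,36}<0.127$. The derivative of $\log(b/(1-s)^2)$ with respect to $n$ has the sign of $\sum_{i<k}i(n-k)/(n-i)-2k$, which increases with $n$. Hence the maximum of $b/(1-s)^2$ on $[k+1,2k]$ is at an endpoint. At $n=2k$ the value is less than $0.142$. At $n=k+1$ it is $(k+1)!/(k+1)^{k-2}\le13!/13^{10}<0.05$.

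For (ii), use $b\le e^{-(k-1)s/2}$ and $e^x-1\ge xe^{x/2}$. Moreover, AM--GM gives $b\le(1-11s/24)^{12}$, so
\[
 \frac1b-1\ge\sum_{j\ge0}\binom{12+j}{j+1}\Bigl(\frac{11s}{24}\Bigr)^{j+1}.
\]
The coefficient of $s^{j+1}$ is at least $4^{j+1}/j!$. This is checked directly for $j=0,1$, and follows for larger $j$ by comparing successive ratios.
\end{proof}

\begin{theorem}\label{thm:rect}
Let $k\ge12$ and $m,n\ge k$. Every nonnegative $m\times n$ matrix $P$ with entry sum $1$ satisfies
\[
 k!\bigl(e_k(r)+e_k(c)-\per_k(P)\bigr)\le1-(1-b_{k,m})(1-b_{k,n}).
\]
Equality holds if and only if every entry of $P$ is $1/(mn)$.
\end{theorem}

\begin{proof}
Assume $m\le n$, so that $s\le t$ and $a\le b$. By Lemma~\ref{lem:dittert} we may assume $n>k$. Let $P$ maximize $F$. Lemma~\ref{lem:pivot} applies with $\delta\le9/7$. Put
\[
 f(y)=\frac{e_k(Py)}{e_k(r)},\qquad \nu=\nabla f(\one),\qquad X=(1-b)(a-\alpha),\qquad Y=b-\beta .
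\]
Then $M(f)=\mu/\alpha$, and the inequality $F(P)\ge a+b-ab$ becomes
\begin{equation}\label{eq:budget}
 X+Y\le\alpha(b-M(f))\le\alpha b .
\end{equation}

We estimate the two parts of $\nu-s\one=(\nu-kc)+(kc-s\one)$. In the notation of Lemma~\ref{lem:rows}, $\nu_j=\sum_ip_{ij}z_i$. By Cauchy--Schwarz, $\|\nu-kc\|^2\le c_{\max}\sum_ir_i(z_i-k)^2$. Hence
\begin{equation}\label{eq:Lambda}
 \alpha b\|\nu-kc\|^2\le\Lambda X,\qquad
 \Lambda=2\delta se^{t/3}\min\{1,\delta^2t\}\frac b{1-b}\le\frac{3.59\,sb}{1-b}.
\end{equation}
Since $kc_j-s\le(\delta-1)s\le2s/7$, Lemma~\ref{lem:columns} gives
\[
 x:=\frac{k-1}{2k}\Bigl(1-\frac{4s}{21}\Bigr)\|kc-s\one\|^2\le\log\frac b\beta .
\]
Thus $Y\ge b(1-e^{-x})$, and
\begin{equation}\label{eq:Gamma}
 \alpha b\|kc-s\one\|^2\le\Gamma Y,\qquad
 \Gamma=\frac{2k}{k-1}\cdot\frac a{1-4s/21}\cdot\frac x{1-e^{-x}},
\end{equation}
where the last factor is $1$ if $x=0$. By \eqref{eq:budget}, $x\le-\log(1-a)$, and so
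\begin{equation}\label{eq:Gamma1}
 \Gamma\le\frac{24}{11}\cdot\frac{-\log(1-a)}{1-4s/21}.
\end{equation}

Put $\Theta=\Gamma+\Lambda$. The triangle and Cauchy--Schwarz inequalities give $\alpha b\|\nu-s\one\|^2\le\Theta(X+Y)$. By \eqref{eq:budget} and \eqref{eq:Lambda},
\begin{equation}\label{eq:apriori}
 \|\nu-s\one\|^2\le\Theta,\qquad \|\nu-kc\|^2\le\Lambda .
\end{equation}
It suffices to find $K\ge0$ such that
\begin{equation}\label{eq:goal}
 M(f)\ge b(1-K\|\nu-s\one\|^2),\qquad K\Theta<1 .
\end{equation}
Indeed, \eqref{eq:budget} then gives $X+Y\le K\Theta(X+Y)$. Hence $X=Y=0$, the vectors $r$ and $c$ are constant, and $\mu\le ab$. Lemma~\ref{lem:matrix}(i) then shows that $P$ is constant. We verify \eqref{eq:goal} in four ranges.

\emph{Range 1: $n\le2k$.} By \eqref{eq:Lambda}, \eqref{eq:Gamma1} and Lemma~\ref{lem:numbers}(i),
\[
 \Theta\le(2.7+3.59)\frac b{1-b}<(1-s)^2 .
\]
So \eqref{eq:apriori} gives $\nu_j\le1$ for all $j$, and Lemma~\ref{lem:pad} gives \eqref{eq:goal} with $K=1/(1-s)$.

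\emph{Range 2: $n>2k$ and $m\le3k$.} Here $s<1/2$ and $a<0.127$. Lemma~\ref{lem:numbers}(ii) gives $\Lambda\le0.9e^{-4s}$ and $\Lambda\le0.653e^{-2.75s}$. From \eqref{eq:apriori} and \eqref{eq:Gamma1},
\[
 \nu_j\le\frac{9s}7+0.95e^{-2s},\qquad
 \Theta+s\le\frac{0.297}{1-4s/21}+0.653e^{-2.75s}+s .
\]
Both right sides are convex in $s$, equal to $0.95$ at $s=0$, and less than $0.995$ at $s=1/2$. Lemma~\ref{lem:pad} again gives \eqref{eq:goal} with $K=1/(1-s)$.

In the remaining ranges $t\le1/3$. Since $ke_k(r)\ge(1-kr_{\max})e_{k-1}(r)$, we have $z_i\le k/(1-\delta t)$. Hence
\[
 \nu_j\le\omega:=\frac{9t}{7-9t}\le\frac34 .
\]
Also $\|kc-s\one\|^2=\sum_jkc_j(kc_j-s)\le k(\delta-1)s$, so $x\le11t/7$. We use $x/(1-e^{-x})\le e^{x/2}$ in \eqref{eq:Gamma}, together with $a\le e^{-5.5t}$ and $(1-4t/21)^{-1}\le e^{0.21t}$. In \eqref{eq:Lambda} we use $sb/(1-b)\le1/5.5$. The result is
\begin{equation}\label{eq:Theta}
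 \Theta\le\frac{2k}{k-1}e^{-4.5t}+0.87t .
\end{equation}

\emph{Range 3: $3k\le m\le8k$.} Apply Lemma~\ref{lem:pad} with $K=\kappa(\omega)$. For fixed $\omega$, this expression increases with $s\le\omega$. As $s\le t$ and $\omega\le\frac97t+\frac{81}{28}t^2$,
\[
 K\le\frac{1-\frac57t+\frac{81}{28}t^2}{2(1-t)^2}\le\frac1{2-3.6t}.
\]
The second inequality is equivalent to $72-445t+729t^2\ge0$, which holds for all $t$. By \eqref{eq:Theta}, $\Theta\le\frac{24}{11}e^{-4.5t}+0.87t$. This convex function is less than $1.36$ at $t=1/8$ and less than $0.78$ at $t=1/3$. It therefore lies below $2-3.6t$ on $[1/8,1/3]$, and $K\Theta<1$.

\emph{Range 4: $m\ge8k$.} Now $\omega<1/2$ and $\omega+s\le2.54t$. Lemma~\ref{lem:sharp} applies with $K=(k-1)/(2k(1-\omega-s))$, and \eqref{eq:Theta} gives
\[
 K\Theta\le\frac{e^{-4.5t}+0.435t}{1-2.54t}.
\]
The convex function $e^{-4.5t}+2.975t$ equals $1$ at $t=0$ and is less than $0.95$ at $t=1/8$. Thus $K\Theta<1$ for $0<t\le1/8$, and the proof is complete.
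\end{proof}

\begin{remark}
The conclusion of Theorem~\ref{thm:rect} also holds for $k=2$ and for $m=n=k$, as shown in the proof of Theorem~\ref{thm:CH}. We have not proved it for the other arrays with $3\le k\le11$. Theorem~\ref{thm:CH} has no such exceptions.
\end{remark}

\begin{thebibliography}{99}\small

\bibitem[Cheon and Hwang(1992)]{CheonHwang1992}
G.-S. Cheon and S.-G. Hwang. Maximization of a matrix function related to the Dittert conjecture. \emph{Linear Algebra Appl.} 165 (1992), 153--165.

\bibitem[Cheon and Wanless(2007)]{CheonWanless2007}
G.-S. Cheon and I. M. Wanless. An interpretation of the Dittert conjecture in terms of semi-matchings. \emph{Discrete Math.} 307 (2007), 2501--2507.

\bibitem[Cheon and Wanless(2012)]{CheonWanless2012}
G.-S. Cheon and I. M. Wanless. Some results towards the Dittert conjecture on permanents. \emph{Linear Algebra Appl.} 436 (2012), 791--801.

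\bibitem[Choe et~al.(2004)]{COSW2004}
Y.-B. Choe, J. G. Oxley, A. D. Sokal and D. G. Wagner. Homogeneous multivariate polynomials with the half-plane property. \emph{Adv. Appl. Math.} 32 (2004), 88--187.

\bibitem[Dai et~al.(2026)]{Dai2026}
X. Dai, W. Deng, Y. Shi, T. Wu and Y. Yang. A proof of the Dittert conjecture via boundary rigidity. arXiv:2610.10545.

\bibitem[Egorychev(1981)]{Egorychev1981}
G. P. Egorychev. The solution of van der Waerden's problem for permanents. \emph{Adv. Math.} 42 (1981), 299--305.

\bibitem[Falikman(1981)]{Falikman1981}
D. I. Falikman. Proof of the van der Waerden conjecture regarding the permanent of a doubly stochastic matrix. \emph{Math. Notes} 29 (1981), 475--479.

\bibitem[Friedland(1982)]{Friedland1982}
S. Friedland. A proof of a generalized van der Waerden conjecture on permanents. \emph{Linear Multilinear Algebra} 11 (1982), 107--120.

\bibitem[Friedland and Gurvits(2006)]{FriedlandGurvits2006}
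S. Friedland and L. Gurvits. Generalized Friedland--Tverberg inequality: applications and extensions. arXiv:math/0603410.

\bibitem[Gurvits(2008)]{Gurvits2008}
L. Gurvits. Van der Waerden/Schrijver--Valiant like conjectures and stable (aka hyperbolic) homogeneous polynomials: one theorem for all. \emph{Electron. J. Combin.} 15 (2008), R66.

\bibitem[He et~al.(2026)]{He2026}
G. He, J. Li, R. Zuo, X. Zeng and Z. Yang. IneqAgent: agentic inequality proving in Lean with symbolic computation. arXiv:2610.20681.

\bibitem[Hwang(1986)]{Hwang1986}
S.-G. Hwang. A note on a conjecture on permanents. \emph{Linear Algebra Appl.} 76 (1986), 31--44.

\bibitem[Hwang(1987)]{Hwang1987}
S.-G. Hwang. On a conjecture of E. Dittert. \emph{Linear Algebra Appl.} 95 (1987), 161--169.

\bibitem[Kafidov(2026)]{Kafidov2026}
B. Kafidov. Dittert's conjecture in dimension 16 via a joint-deficit scaling lemma. arXiv:2607.19439.

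\bibitem[Li et~al.(2026)]{Li2026}
J. Li, B. Xiong and Z. Yang. A proof of the Dittert conjecture in dimension 4 via an exact constrained sum-of-squares certificate. arXiv:2607.29191.

\bibitem[Minc(1983)]{Minc1983}
H. Minc. Theory of permanents 1978--1981. \emph{Linear Multilinear Algebra} 12 (1983), 227--263.

\bibitem[Pang(2026)]{Pang2026}
Z. Pang. Proof of Dittert's conjecture for dimensions $n\ge17$. arXiv:2606.01531.

\bibitem[Sinkhorn(1984)]{Sinkhorn1984}
R. Sinkhorn. A problem related to the van der Waerden permanent theorem. \emph{Linear Multilinear Algebra} 16 (1984), 167--173.

\bibitem[Wagner(2011)]{Wagner2011}
D. G. Wagner. Multivariate stable polynomials: theory and applications. \emph{Bull. Amer. Math. Soc.} 48 (2011), 53--84.

\end{thebibliography}
\end{document}
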